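# Double-peak specific heat in the Bose-Hubbard model beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

*We prove that the specific heat of the Bose-Hubbard model has at least two maxima at finite hopping, with explicit bounds independent of the lattice size. The result holds near the junction of any two consecutive Mott lobes, for any ratio of the hopping to the distance from the junction. It therefore covers the regime where the ground state is expected to be superfluid and the first peak is created by hopping alone. At fixed noninteger density, the two peaks occur for every sufficiently small nonzero hopping. The proof rests on showing that the random-phase approximation bounds the exact Green's function from above. This gives two-sided bounds on the free energy, and it places every mean-field Mott lobe inside the exact one.*

## I. Introduction

Two maxima in a specific heat show that a system releases its entropy in two stages. In frustrated magnets such as spin ice, low-temperature anomalies are tied to a large set of almost degenerate states [1]. In the fermionic Hubbard model, simulations resolve separate spin and charge peaks [2]. Such a shape is difficult to prove for an interacting quantum system, because it concerns a second derivative of the free energy at temperatures where expansions may diverge.

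Rizzatti, Barbosa and Barbosa [3] found a double peak in the Bose-Hubbard model [4] when the chemical potential $\mu$ is close to a multiple of the repulsion $U$. They traced it to the residual entropy $k_B\ln2$ of the atomic limit. At finite hopping $J$ they used self-energy functional theory and second-order perturbation theory, without error bounds. They saw the first peak decrease and then turn into the superfluid singularity, and concluded that the double peak belongs to the normal phase and the perturbative regime.

The available rigorous results address other properties. The free energy is analytic in a domain of weak hopping [5], and the specific heat is bounded at high temperature [6]. Fernández, Fröhlich and Ueltschi located the edge of the first Mott lobe to leading order in $J/U$, allowing at most two bosons per site [7]. Mean-field theory gives the ground-state energy at infinite coordination number [8], and its own phase diagram has recently been established [9].

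Here we prove the double peak for the full model, with no cutoff on the occupation. The hopping must be small compared with $U$, but it may be arbitrarily large compared with the atomic level splitting that produces the first peak in Ref. [3]. We also treat the main parameter values of that work, and extend the anomaly to fixed density, where no tuning of $\mu$ is needed.

Our starting point is a four-point inequality of Lebowitz type [10]. It comes from the doubled-Fock-space method that Miyao developed for this model [11], also used in Ref. [9], and we claim no novelty for it. We integrate it in the hopping, adapting an idea from $\phi^4$ theory [12], to control the error of strong-coupling theory.

Section II introduces the model and the temperature averages that we bound. Section III treats the atomic limit. Section IV states the double-peak theorems and then the bounds on spectra and correlations behind them. Section V concludes, and the Appendices contain the proofs.

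## II. Model and Methods

We set $U=k_B=1$ and consider

$$
H=-J\sum_{i,j}a_{ij}b_i^\dagger b_j+\frac12\sum_i n_i(n_i-1)-\mu\sum_i n_i ,\qquad J\ge0. \tag{1}
$$

Here $a$ is the adjacency matrix of a bipartite lattice of $N_s$ sites, each with $z\ge4$ neighbors. Periodic square and simple cubic lattices of even side are examples. With $\beta=1/T$, the specific heat per site is

$$
c=\beta^2p''(\beta),\qquad p(\beta)=N_s^{-1}\ln \mathrm{Tr}\,e^{-\beta H}.
$$

Bounds on $p$ cannot be differentiated, but they do bound averages of $c$. For $\beta_1<\beta_2<\beta_3$, put

$$
D[F]=(\beta_3-\beta_2)F(\beta_1)-(\beta_3-\beta_1)F(\beta_2)+(\beta_2-\beta_1)F(\beta_3).
$$

This is the integral of $F''$ against a nonnegative tent function on $[\beta_1,\beta_3]$. Therefore

$$
\bar c(\beta_1,\beta_2,\beta_3)=\frac{D[p]}{D[-\ln\beta]} \tag{2}
$$

is a weighted average of $c$ over that window. It does not depend on the zero of energy. We rescale $D$ as follows.

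| Window | Coefficients of $D$ | $D[-\ln\beta]$ |
|---|---|---|
| $(\beta_1,2\beta_1,4\beta_1)$ | $2,-3,1$ | $\ln 2$ |
| $(4,8,12)$ | $1,-2,1$ | $\ln(4/3)$ |
| $(6/5,2,4)$ | $5,-7,2$ | $1.1678\ldots$ |

A window may also extend to $T=0$. If $e_0$ is the ground-state energy per site, then

$$
\bar c(\beta_1,2\beta_1,\infty)\ln 2=-\beta_1e_0-p(2\beta_1)+p(\beta_1)=\int_{\beta_1}^\infty\min(\beta-\beta_1,\beta_1)\,p''\,d\beta . \tag{3}
$$

Suppose that four nonoverlapping windows, ordered by increasing temperature, satisfy $\bar c_1>\bar c_2<\bar c_3>\bar c_4$. Since $c\to0$ as $T\to0$ on a finite lattice, $c$ then has at least two local maxima. This is what we mean by a double peak.

Bounds independent of $N_s$ pass to any thermodynamic limit, with $p''$ understood as a positive measure. A phase transition inside a window is therefore allowed. All decimal numbers below are evaluations of the displayed formulas; no simulation is involved.

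## III. The Atomic Limit ($J=0$)

An isolated site has levels $E_n=n(n-1)/2-\mu n$, occupied with probabilities $P_n\propto e^{-\beta E_n}$. Let $\rho_0$ be its mean occupation and $p_0$ the value of $p$ at $J=0$. For an integer $m\ge1$, write

$$
h=\mu-m,\qquad M=m+1,\qquad \nu=\mu+1 .
$$

The levels $m$ and $m+1$ are split by $|h|$, which produces the Schottky peak of Ref. [3]. The second maximum is less evident, because the spectrum is unbounded and $c\to1/2$ as $T\to\infty$. One must show that $c$ falls again after its second rise.

**Proposition 1.** *For $J=0$, every $m\ge1$ and $|h|\le1/10$,*

$$
\bar c(6/5,2,4)\ge0.413,\qquad \bar c(\nu^{-2},2\nu^{-2},4\nu^{-2})\le0.35 .
$$

The proof in Appendix A identifies the cause of this fall. If negative occupations were allowed, the second average would be almost exactly $1/2$. The constraint $n\ge0$ lowers it when number fluctuations reach the empty site, at $T\sim\nu^2$.

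The effect of hopping will be expressed through the atomic propagator

$$
g(\tau)=\sum_{n\ge0}(n+1)P_n\,e^{-\tau(n-\mu)},\qquad 0<\tau<\beta, \tag{4}
$$

extended periodically. It is convex on $(0,\beta)$, with end values $\rho_0+1$ and $\rho_0$. We need three integrals and two parameters:

$$
\chi=\int_0^\beta g\,d\tau,\quad I=\beta\int_0^\beta g(\tau)g(\beta-\tau)\,d\tau,\quad B=\beta\int_0^\beta g^2\,d\tau,
$$

$$
x=zJ\chi,\qquad \kappa=zJ^2/2 . \tag{5}
$$

The Cauchy-Schwarz inequality gives $I\le B$. The condition $x<1$ is the stability condition of the normal state in mean-field theory [4,13].

## IV. Finite Hopping ($J\ne0$)

Hopping within the levels $m$ and $m+1$ has the energy scale $w=MzJ$. Define

$$
\varepsilon=\max(|h|,w).
$$

**Theorem 2 (fixed chemical potential).**

*(a) For every $m\ge1$, every lattice of Sec. II and $0<\varepsilon\le1/40$,*

$$
\begin{aligned}
\bar c_1&=\bar c\big(\tfrac1{2\varepsilon},\tfrac1\varepsilon,\infty\big)\ge0.10, &\qquad \bar c_2&=\bar c(5,10,20)\le0.07,\\
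\bar c_3&=\bar c(6/5,2,4)\ge0.40, & \bar c_4&=\bar c(\nu^{-2},2\nu^{-2},4\nu^{-2})\le0.36 .
\end{aligned}
$$

*Moreover, $c(T)\ge0.10$ for some $T\in[\varepsilon/200,2\varepsilon]$.*

*(b) Let $\beta_v=3\ln(1/\varepsilon)$. As $\varepsilon\to0$, both $\bar c(\beta_v,2\beta_v,4\beta_v)$ and $s(2\beta_v)-\ln2$ are $O(\varepsilon^2\ln^2\varepsilon)$, uniformly in $m$ and the lattice. Here $s(\beta)$ is the entropy per site.*

*(c) Take $\mu=0.9$ and $0<J\le0.006$ on a periodic square or simple cubic lattice of even side at least 8. Then*

$$
\bar c(12,24,48)\ge0.33,\quad \bar c(4,8,12)\le0.20,\quad \bar c_3\ge0.38,\quad \bar c_4\le0.36 .
$$

*Furthermore, $\bar c(12,24,48)$ is strictly smaller than its atomic value.*

Part (a) places no restriction on $w/|h|$, so it does not follow from continuity around $J=0$. At $h=0$, the atomic average over the first window is below $10^{-8}$, whereas any allowed $J>0$ gives at least $0.10$. The first peak is then entirely due to hopping.

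Part (b) shows that the valley becomes arbitrarily deep. It also shows that the plateau $\ln2$ survives, whichever of $h$ and $J$ lifts the degeneracy. Part (c) proves the double peak at the parameters studied most closely in Ref. [3]. It confirms, in averaged form, the reduction of the first peak reported there.

At fixed density, no tuning is needed.

**Theorem 3 (fixed density).** *Let $\rho=m+f$, with integer $m\ge0$ and $0<f<1$, and fix $z$. There is $c_*(\rho)>0$ with the following property. For every $\eta>0$ and all sufficiently small $J>0$, there are four nonoverlapping windows, ordered by increasing temperature, on which the canonical specific heat satisfies*

$$
\bar c_1\ge[f(1-f)]^{3/2},\qquad \bar c_2\le\eta,\qquad \bar c_3\ge c_*,\qquad \bar c_4\le\eta .
$$

*These bounds hold for all large lattices in any sequence with $N_s\to\infty$ and $N/N_s\to\rho$. The first window is $T\le w/\sqrt{f(1-f)}$. The other three do not depend on $J$.*

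Theorems 2 and 3 are proved in Appendices D–F from the results of the next two subsections.

### A. Spectral Functions

Let $G_{ij}(\tau-\tau')=\langle\mathcal T\,b_i(\tau)b_j^\dagger(\tau')\rangle$ be the imaginary-time Green's function, with the sign that makes it nonnegative. Write $g^{*k}$ for the $k$-fold periodic convolution of $g$.

**Theorem 4.** *For any $\mu$ and $\beta$ with $x<1$,*

$$
0\le G_{ij}(\tau)\le R_{ij}(\tau)\equiv\sum_{k\ge0}J^k(a^k)_{ij}\,g^{*(k+1)}(\tau). \tag{6}
$$

*In particular, with $N=\sum_in_i$,*

$$
\sum_j\langle b_j^\dagger b_i\rangle\le\frac{\rho_0+1}{1-x},\qquad
\frac{\beta\,\mathrm{Var}\,N}{N_s}\le\frac{(\rho_0+1)\chi}{(1-x)^2}. \tag{7}
$$

The function $R$ is the propagator of the random-phase approximation [13,14]. The first bound in Eq. (7) excludes Bose condensation wherever $x<1$. At zero temperature, the second has the following consequence.

**Corollary 5.** *Let $m\ge1$, $zJ<2m+1-2\sqrt{m(m+1)}$, and*

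$$
\mu_\pm=m-\frac{1+zJ}{2}\pm\frac12\sqrt{1-2(2m+1)zJ+z^2J^2}.
$$

*For $\mu_-<\mu<\mu_+$, every ground state has exactly $mN_s$ particles. The zero-temperature spectral function vanishes for $\mu_--\mu<\omega<\mu_+-\mu$.*

The curves $\mu_\pm$ are the mean-field lobe boundaries [13]. Thus the exact model is incompressible throughout each mean-field lobe, up to its tip. This extends the insulating region of Ref. [7] to all fillings and removes the occupation cutoff, although we do not obtain the analyticity proved there. Appendix B proves both statements.

### B. Correlations and the Double Peaks

Let $\delta=p-p_0$, so that hopping changes the free energy by $\Delta\Omega=-N_sT\delta$. As in Ref. [3], this change is an integral of the nearest-neighbor correlation over the hopping amplitude. Theorem 4 bounds the integrand.

Put $r_k=\mathrm{Tr}\,a^{2k}/(N_sz^{2k-1})$. Since $\|a\|=z$, we have $1=r_1\ge r_2\ge\cdots$. Define

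$$
\Phi(x)=\sum_{k\ge2}\frac{r_k}{k}x^{2k-2}\ \le\ \varphi(x)\equiv\frac{-\ln(1-x^2)}{x^2}-1 .
$$

**Theorem 6.** *For all parameters, $\delta\ge\frac14\ln(1+4\kappa I)\ge0$. If $x<1$, then*

$$
\kappa I-2(\kappa I)^2\ \le\ \delta\ \le\ \kappa I+\kappa B\,\Phi(x). \tag{8}
$$

The term $\kappa I$ is the result of second-order perturbation theory. Equation (8), proved in Appendix C, supplies explicit errors of order $J^4$, uniformly in the volume. We will also use its weaker form

$$
0\le\delta\le\kappa B\,[1+\varphi(x)]\le\frac{\kappa B}{1-x^2}. \tag{9}
$$

These bounds explain how the first peak can be proved without solving the low-temperature phase. They show that the energy is still close to its atomic value at $T\sim\varepsilon$. A trial state shows that the ground-state energy is lower by an amount of order $\varepsilon$. The system must release this energy over a temperature interval of order $\varepsilon$, so its specific heat must be of order one somewhere in that interval.

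## V. Conclusions

The double peak found in Ref. [3] is a property of the exact Bose-Hubbard model. It occurs throughout an explicit neighborhood of every junction of Mott lobes, apart from the junction point itself. It also occurs at every noninteger density in a sufficiently deep lattice. The first peak needs no atomic level splitting, since hopping alone releases the residual entropy. The bounds used in the proof also show that mean-field theory never overestimates the Mott lobes.

We have proved that there are at least two maxima, not exactly two, and the constants are not optimal. We have not proved superfluidity, nor decided whether the first peak is smooth or singular when hopping dominates.

## Appendix A: The Second Maximum in the Atomic Limit

Complete the square in $E_n$, add and subtract the terms with $n<0$, and apply Poisson summation. Up to a function linear in $\beta$,

$$
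p_0=-\tfrac12\ln\beta+\ln(\vartheta-t),
$$

where

$$
\vartheta=1+2\sum_{l\ge1}(-1)^l\cos(2\pi lh)\,e^{-2\pi^2l^2/\beta},\qquad
t=\sqrt\beta\sum_{j\ge0}\psi\big(\sqrt\beta\,(\nu+j+\tfrac12)\big).
$$

Here $\psi(u)=e^{-u^2/2}/\sqrt{2\pi}$. Consequently,

$$
\bar c=\frac12+\frac{D[\ln(\vartheta-t)]}{D[-\ln\beta]} .
$$

*First window.* The sum $t$ decreases with $\nu$, and $\nu\ge1.9$. Hence $t(6/5)<0.0143$ and $t(4)<10^{-5}$. Also $|\vartheta-1|<10^{-6}$ for $\beta\le6/5$, while $\vartheta(2)<1$ and $\vartheta(4)>0.98561$. Thus $\vartheta-t\ge0.9856$ at both ends of the window, and $\vartheta-t<1$ at $\beta=2$. It follows that

$$
\bar c(6/5,2,4)\ge\frac12+\frac{7\ln0.9856}{1.1678}>0.413 .
$$

*Second window.* Now $u=\nu\sqrt\beta$ takes the values $1,\sqrt2,2$. The sum $t$ is the midpoint approximation, with step $d=u/\nu\le u/1.9$, to $Q(u)=\int_u^\infty\psi$. Since $\psi$ is convex on $[1,\infty)$, we have $t\le Q(u)$.

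The Euler-Maclaurin formula gives

$$
\Big|t-Q(u)+\frac{d^2}{24}u\psi(u)\Big|\le\frac{\sqrt3}{216}\,d^3\int_u^\infty|\psi'''|\le0.003\,d^3 .
$$

We used $\int_1^\infty|\psi'''|=2\psi''(\sqrt3)<0.357$. The required values are

$$
Q(1)=0.15866,\quad Q(\sqrt2)=0.07865,\quad Q(2)=0.02275,
$$

together with $\psi(1)=0.24197$ and $\psi(2)=0.05399$. At the three points, $\vartheta-t$ is therefore at most $0.845$, at least $0.921$ and at most $0.986$, respectively. Hence

$$
\bar c\le\frac12+\frac{2\ln0.845-3\ln0.921+\ln0.986}{\ln2}<0.35 .\qquad\blacksquare
$$

## Appendix B: Green's Function and Mott Lobes

Each sector of fixed particle number is finite dimensional. On a finite lattice the interaction grows quadratically in $N$, while the hopping has norm at most $zJN$. All traces below therefore converge and can be differentiated in $J$.

The off-diagonal elements of $H$ in the occupation basis are nonpositive. Hence $e^{-\tau H}$ has nonnegative entries, and $G\ge0$.

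*Four-point inequality.* For completeness we give the doubling argument (see Ref. [11], Sec. 6). Take an independent copy $b_i'$ of the system, and define canonical bosons $\xi_i,\zeta_i$ by

$$
b_i=\frac{\xi_i+i\zeta_i}{\sqrt2},\qquad b_i'=\frac{\xi_i-i\zeta_i}{\sqrt2}.
$$

The quadratic part of $H+H'$ keeps its form. The interaction on each site becomes

$$
\tfrac14\big(\xi^{\dagger2}\xi^2+\zeta^{\dagger2}\zeta^2\big)+\xi^\dagger\xi\,\zeta^\dagger\zeta-\tfrac14\big(\xi^{\dagger2}\zeta^2+\zeta^{\dagger2}\xi^2\big).
$$

All off-diagonal elements in the new occupation basis are again nonpositive. Therefore $\langle\mathcal T\,\xi(1)\xi(2)\zeta^\dagger(3)\zeta^\dagger(4)\rangle\ge0$, where the numbers denote space-time points. Expanding in $b,b'$ and using number conservation in each copy gives

$$
\langle\mathcal T\,b(1)b(2)b^\dagger(3)b^\dagger(4)\rangle\le G(1,3)G(2,4)+G(1,4)G(2,3). \tag{B1}
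$$

*Proof of Theorem 4.* Let $G_\lambda$ be the Green's function at hopping $\lambda J$, for $0\le\lambda\le1$. Duhamel's formula gives

$$
\partial_\lambda G_\lambda(1,2)=J\sum_{i,j}a_{ij}\int_0^\beta\Big[\langle\mathcal T\,b(1)b^\dagger(2)b_i^\dagger(\tau)b_j(\tau)\rangle_\lambda-G_\lambda(1,2)\langle b_i^\dagger b_j\rangle_\lambda\Big]d\tau .
$$

One pairing in Eq. (B1) cancels the subtracted term. With $K=Ja$, what remains is

$$
\partial_\lambda G_\lambda\le G_\lambda KG_\lambda .
$$

Products here are compositions of space-time kernels, and inequalities are pointwise.

The series $R_\lambda=\sum_k\lambda^kG_0(KG_0)^k$ converges uniformly, because its $k$th term is at most $(\rho_0+1)x^k$. It satisfies $\partial_\lambda R_\lambda=R_\lambda KR_\lambda$ and $R_0=G_0$. The difference $F_\lambda=G_\lambda-R_\lambda$ thus obeys

$$
\partial_\lambda F_\lambda\le F_\lambda KG_\lambda+R_\lambda KF_\lambda .
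$$

The kernels $G_\lambda$ and $R_\lambda$ are nonnegative and bounded. The positive part $F_\lambda^+$ therefore satisfies $\|F_\lambda^+\|_\infty\le C\int_0^\lambda\|F_{\lambda'}^+\|_\infty\,d\lambda'$ for some finite $C$. Gronwall's lemma gives $F_\lambda^+=0$, which is Eq. (6).

Since $\sum_j(a^k)_{ij}=z^k$, Eq. (6) implies

$$
\sum_jG_{ij}(\tau)\le\frac{\rho_0+1}{1-x},\qquad \sum_j\int_0^\beta G_{ij}\,d\tau\le\frac{\chi}{1-x}.
$$

The first estimate gives the first bound in Eq. (7). Next, Eq. (B1) implies

$$
\langle n_i(\tau)n_j(0)\rangle-\langle n_i\rangle\langle n_j\rangle\le G_{ij}(\tau)G_{ji}(-\tau).
$$

Sum over $i,j$ and integrate over $\tau$. Because $N$ is conserved, the left side becomes $\beta\,\mathrm{Var}\,N$. The two estimates above then give the second bound. $\blacksquare$

*Proof of Corollary 5.* For $m-1<\mu<m$ and $\beta\to\infty$, we have $\rho_0\to m$ and

$$
\chi\to\chi_\infty=\frac{m+1}{m-\mu}+\frac{m}{\mu-m+1}.
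$$

The stated lobe is the set where $zJ\chi_\infty<1$. There Eq. (7) gives $\mathrm{Var}\,N\to0$. The Gibbs state tends to the uniform mixture of ground states, so all ground states have the same $N$.

The lowest energy of each sector is continuous in $(\mu,J)$, and only finitely many sectors compete locally. Hence this value of $N$ is locally constant. The lobe is connected and contains points with $J=0$, so $N=mN_s$ throughout.

Finally, changing $\mu$ only shifts each sector by a multiple of $N$. Letting the chemical potential approach $\mu_\pm$ shows that adding a particle costs at least $\mu_+-\mu$, and that removing one costs at least $\mu-\mu_-$. The Lehmann representation gives the spectral gap. $\blacksquare$

## Appendix C: Bounds on the Free Energy

*Upper bound.* Insert $G_\lambda\le R_\lambda$ into the coupling-constant integral:

$$
\delta=\frac{\beta J}{N_s}\int_0^1\sum_{i,j}a_{ij}\langle b_i^\dagger b_j\rangle_\lambda\,d\lambda\ \le\ \sum_{k\ge2}\frac{J^k}{k}\,\frac{\mathrm{Tr}\,a^k}{N_s}\,\beta g^{*k}(0).
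$$

Odd terms vanish on a bipartite lattice. The term $k=2$ equals $\kappa I$. For the others, Young's inequality gives $\beta g^{*k}(0)\le B\chi^{k-2}$. Their sum is at most $\kappa B\Phi(x)$.

*Lower bound.* Give each bond its own hopping amplitude. The Dyson series for $e^{N_s\delta}$ has nonnegative coefficients in these amplitudes. Keep only the terms in which the bonds used are disjoint and each occurs exactly twice. Such terms factorize, with weight $J^2I$ per bond. Thus

$$
e^{N_s\delta}\ge\Xi(J^2I),\qquad \Xi(Y)=\sum_{\text{matchings }\mathcal M}Y^{|\mathcal M|}.
$$

In this dimer gas, the probability that a bond is occupied equals $Y$ times the probability that both its ends are uncovered. Let $\bar n=Y\partial_Y\ln\Xi$ be the mean number of dimers. The union bound, summed over all bonds, gives

$$
\bar n\ge Y\big(zN_s/2-2z\bar n\big).
$$

Hence $N_s^{-1}\partial_Y\ln\Xi\ge z/[2(1+2zY)]$. Integration yields

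$$
\delta\ge\tfrac14\ln(1+4\kappa I)\ge\kappa I-2(\kappa I)^2.\qquad\blacksquare
$$

## Appendix D: The Double Peak near a Junction of Lobes

Put $k=n-m-\frac12$ and shift the atomic energies to $\frac12(k^2-\frac14)-hk$.

*Density.* For $|h|\le1/2$,

$$
\rho_0\le M+\beta^{-1/2}. \tag{D1}
$$

To see this, condition on $n\ge M$, which can only increase the mean. The variable $j=n-M$ then has weights $e^{-\beta j^2/2-\beta(1/2-h)j}$. Its second moment does not decrease if we drop the linear term and then extend the weights to all integers. For the resulting distribution, Poisson summation gives

$$
\langle j^2\rangle=\frac1\beta-2\,\partial_\beta\ln\sum_{l\in\mathbb Z} e^{-2\pi^2l^2/\beta}\le\frac1\beta .
$$

This proves Eq. (D1).

*Third and fourth windows.* Convexity gives $g\le\rho_0+1-\tau/\beta$. Hence both $\chi$ and $\sqrt B$ are at most $\beta(\rho_0+0.6)$. Using $M\ge2$, Eq. (D1) and Eq. (9), we obtain

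$$
0\le\delta(\beta)\le\frac{y^2}{2z(1-y^2)},\qquad y=w\big(1.3\beta+\tfrac12\sqrt\beta\big), \tag{D2}
$$

whenever $y<1$. For $w\le1/40$, this gives $\delta\le0.0009$ for all $\beta\le2$. Proposition 1 then yields

$$
\bar c_3\ge0.413-\frac{7(0.0009)}{1.1678}>0.40,\qquad \bar c_4\le0.35+\frac{3(0.0009)}{\ln2}<0.36 .
$$

*Low-temperature estimates.* From now on let $5\le\beta\le1/\varepsilon$, and set $\gamma=0.975\le1-|h|$. The levels $k=\pm(j+\frac12)$ have total Boltzmann weight at most $2e^{-j\gamma\beta}\cosh(\beta h/2)$. Therefore

$$
p_0=\ln[2\cosh(\beta h/2)]+\ell(\beta),\qquad 0\le\ell(\beta)\le\frac1{e^{\gamma\beta}-1}. \tag{D3}
$$

Split $g=g_1+g_2$, where $g_1=MP_me^{h\tau}$ is the term $n=m$ in Eq. (4). Since $P_m\le(1+e^{\beta h})^{-1}$ and $\beta|h|\le1$,

$$
g_1\le\frac{3M}4,\qquad \int g_1\le M\frac{\tanh(\beta h/2)}{h}\le\frac{M\beta}2,\qquad \int g_1^2\le M^2\frac{\tanh(\beta h/2)}{2h}\le\frac{M^2\beta}4 .
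$$

For the terms with $n<m$, use $P_ne^{-\tau(n-\mu)}=P_{n+1}e^{(\beta-\tau)(n-\mu)}$. This shows that

$$
g_2\le\alpha_+e^{-\gamma\tau}+\alpha_-e^{-\gamma(\beta-\tau)},
$$

where $\alpha_+=\sum_{n>m}(n+1)P_n$ and $\alpha_-=\sum_{n\le m}nP_n$. By Eq. (D1), $\alpha_++\alpha_-\le\rho_0+1\le1.724M$. Thus $\int g_2\le1.77M$ and $\int g_2^2\le1.53M^2$.

Combining the two parts gives

$$
x\le\varepsilon\Big(\frac\beta2+1.8\Big)\le0.545,\qquad \kappa B\le\frac{\varepsilon^2}{8}\Big(\frac{\beta^2}4+4.2\beta\Big). \tag{D4}
$$

Since $1+\varphi(0.545)<1.187$, Eq. (9) yields

$$
\delta(5)\le0.0022,\qquad\delta(20)\le0.0158,\qquad \delta(\beta)\le0.0527\quad(5\le\beta\le1/\varepsilon). \tag{D5}
$$

*Second window.* The second derivative of $\ln\cosh(\beta h/2)$ is at most $h^2/4$. Its contribution to $D[p]$ on $(5,10,20)$ is therefore at most $150h^2/8<0.0118$. Also $2\ell(5)+\ell(20)<0.0155$. Hence

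$$
\bar c_2\le\frac{0.0118+0.0155+2(0.0022)+0.0158}{\ln2}<0.07 .
$$

*First window.* Take the product state with amplitudes $\sqrt{(1-h/\varepsilon)/2}$ on $|m\rangle$ and $\sqrt{(1+h/\varepsilon)/2}$ on $|m+1\rangle$. It gives

$$
e_0\le-\frac{h^2}{2\varepsilon}-\frac w4\Big(1-\frac{h^2}{\varepsilon^2}\Big)=-\frac{\varepsilon^2+h^2}{4\varepsilon}.
$$

The equality holds both when $\varepsilon=w$ and when $\varepsilon=|h|$.

Let $\beta_1=1/(2\varepsilon)$. The derivative of $\ln\cosh(\beta h/2)$ is at most $\beta h^2/4$, so

$$
p(2\beta_1)-p(\beta_1)\le\frac{3h^2}{32\varepsilon^2}+\ell(1/\varepsilon)+\delta(1/\varepsilon).
$$

Equation (3) now gives

$$
\bar c_1\ln2\ge\frac18+\frac{h^2}{32\varepsilon^2}-\ell(1/\varepsilon)-0.0527>0.072 . \tag{D6}
$$

In particular, $\bar c_1>0.10$.

This weight cannot escape to $T=0$ as the lattice grows. Convexity of $p$ bounds the entropy $s=p-\beta p'$ by

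$$
2p(\beta)-p(2\beta)\le s(\beta)\le2p(\beta/2)-p(\beta). \tag{D7}
$$

Equations (D3) and (D5) give $s<1$ at $T=\varepsilon$, and hence at all lower temperatures. The free energy per site, $e-Ts$, is at most $e_0$. Thus the energy per site satisfies $e(T)-e_0\le T$ for $T\le\varepsilon$.

Temperatures below $\varepsilon/200$ therefore contribute at most $\beta_1\varepsilon/200=0.0025$ to the integral in Eq. (3). The rest exceeds $0.0695>0.10\ln2$. This completes part (a).

*Part (b).* For small $\varepsilon$, the points $\beta_v$, $2\beta_v$ and $4\beta_v$ lie in $[5,1/(2\varepsilon)]$. At each of them, Eqs. (9), (D3) and (D4) give $p=\ln2+O(\varepsilon^2\ln^2\varepsilon)$. The claims follow from Eqs. (2) and (D7). $\blacksquare$

## Appendix E: The Case $\mu=0.9U$

With $\omega_n=n-\mu$, integration of Eq. (4) gives

$$
\chi=\sum_n(n+1)\frac{P_n-P_{n+1}}{\omega_n},\qquad
B=\beta\sum_{n,l}(n+1)(l+1)\frac{P_nP_l-P_{n+1}P_{l+1}}{\omega_n+\omega_l},
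$$

$$
I=\beta^2\sum_n(n+1)^2P_nP_{n+1}+2\beta\sum_{n>l}(n+1)(l+1)\frac{P_nP_{l+1}-P_{n+1}P_l}{n-l}.
$$

Measured from $E_1$, the levels $n=0,\dots,4$ are $0.9,\ 0,\ 0.1,\ 1.2,\ 3.3$. Higher levels do not affect the digits below.

The largest values of $\kappa$ and $x$ are $\kappa_0=1.08\times10^{-4}$ and $x_0=0.036\chi$. Put $\sigma=\kappa/\kappa_0\in(0,1]$. Then $x^2=\sigma x_0^2$ on the cubic lattice and $x^2=\frac23\sigma x_0^2$ on the square lattice.

The numbers of closed walks of lengths 4 and 6 from a site are 90 and 1860 on the cubic lattice, and 36 and 400 on the square lattice. Using $r_k\le r_3$ for $k\ge3$, we find in both cases

$$
\kappa B\Phi(x)\le\sigma^2\mathcal R,\qquad \mathcal R=\kappa_0B\,[0.24\,\varphi(x_0)+0.09\,x_0^2].
$$

In the table, $p_0$ and $I$ are rounded, and the last three columns are upper bounds.

| $\beta$ | $p_0$ | $I$ | $\chi$ | $B$ | $\mathcal R$ |
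|---|---|---|---|---|---|
| 4 | 0.53408 | 30.70 | 5.57 | 32.6 | 0.00004 |
| 8 | 0.37166 | 84.29 | not needed | not needed | not needed |
| 12 | 0.26330 | 144.93 | 12.23 | 167.5 | 0.00081 |
| 24 | 0.08684 | 263.87 | 17.92 | 439.5 | 0.0052 |
| 48 | 0.00820 | 264.69 | 20.80 | 976.5 | 0.0172 |

Wherever an upper bound on $\delta$ is used, $x_0<0.75$, so Eq. (8) applies. In the next three displays, the hopping terms are, in order, $\kappa D[I]$, the error $2(\kappa I)^2$, and the error $\sigma^2\mathcal R$. Each error carries its coefficient in $D$.

On $(12,24,48)$, we have $D[p_0]>0.2742$ and $-237.1<D[I]<-237.0$. Therefore

$$
D[p]\ge0.2742-0.0257-0.0027-0.0156>0.33\ln2 .
$$

In the opposite direction,

$$
D[\delta]\le-0.0255\,\sigma+0.0049\,\sigma^2+0.0189\,\sigma^2<0 ,
$$

which proves the reduction of the first peak. On $(4,8,12)$,

$$
D[p]\le0.0541+0.0008+0.0004+0.0009<0.20\ln(4/3).
$$

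Finally, Eq. (D2) with $w\le0.012z$ gives $\delta(2)\le0.0051$. It also gives $\delta\le0.0018$ for $\beta\le4/\nu^2$. By Proposition 1,

$$
\bar c_3\ge0.413-0.031>0.38,\qquad \bar c_4\le0.35+0.008<0.36 .
$$

This proves Theorem 2(c). $\blacksquare$

## Appendix F: The Double Peak at Fixed Density

At fixed $N$, we may take the on-site energies to be $E_n'=(n-m)(n-m-1)/2\ge0$. Let $q(\beta)$ be the canonical counterpart of $p$. At $J=0$, the equivalence of ensembles for independent sites gives $q\to q_0$, where

$$
q_0(\beta)=\max\Big\{-\sum_nP_n(\ln P_n+\beta E_n')\ :\ \sum_nP_n=1,\ \sum_nnP_n=\rho\Big\}.
$$

The maximizer is the atomic distribution at the chemical potential $\mu(\beta)$ for which $\rho_0=\rho$.

Positivity of the Dyson series bounds $q$ below by its value at $J=0$. The canonical partition function, multiplied by its fugacity factor, is one term of the grand-canonical sum. Hence, as $N_s\to\infty$,

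$$
q_0-o(1)\le q\le q_0+\delta\big(\beta,\mu(\beta)\big)+o(1). \tag{F1}
$$

*The three upper windows.* The function $q_0$ is convex and strictly decreasing. It lies between zero and the entropy of the geometric distribution with mean $\rho$. It is therefore not linear, and some window has a positive atomic average, which we call $2c_*$.

Since $q_0$ has finite limits at $0$ and $\infty$, its averages on $(\beta,2\beta,4\beta)$ vanish in both limits. Choose one such window on each side, with average below $\eta/2$. At the nine temperatures involved, Eq. (9) gives $\delta=O(J^2)$. Equation (F1) then proves the bounds on $\bar c_2$, $\bar c_3$ and $\bar c_4$ for small $J$.

*The first window.* The entropy bound and $q_0\ge0$ imply $\sum_nP_nE_n'=O(1/\beta)$. As $\beta\to\infty$, it follows that $P_m\to1-f$ and $P_{m+1}\to f$, while the sum of $(n+1)P_n$ over the other levels tends to zero. For $0<u<1$, Hölder's inequality gives

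$$
g(u\beta)=\sum_n(n+1)P_n^{1-u}P_{n+1}^{u}\to M(1-f)^{1-u}f^u .
$$

Put $v=f(1-f)$. Since $g\le\rho+1$, dominated convergence yields

$$
\lim\frac I{\beta^2}=M^2v,\qquad\lim\frac\chi\beta\le\frac M2,\qquad \lim\frac B{\beta^2}\le\frac{M^2}4 .
$$

Choose $\beta_1=\sqrt v/w$, which tends to infinity as $J\to0$. At $2\beta_1$, we have $\limsup x\le\sqrt v\le1/2$. Using $\varphi(\sqrt v)\le2v/3$ and $z\ge4$ in Eq. (8),

$$
\limsup_{J\to0}\delta(2\beta_1)\le\frac{2v^2}z+\frac v{2z}\cdot\frac{2v}3\le\frac7{12}v^2 ,
$$

uniformly in the lattice size.

As a trial state, take the equal superposition of all $N$-particle configurations with occupations $m$ or $m+1$. It gives $e_0\le-wv+o(1)$. Since $q_0(\beta_1)\ge q_0(2\beta_1)$, Eqs. (3) and (F1) imply

$$
\liminf_{J\to0}\,\liminf_{N_s\to\infty}\ \bar c_1\ln2\ \ge\ v^{3/2}-\frac7{12}v^2\ \ge\ \frac{17}{24}v^{3/2}.
$$

Because $17/24>\ln2$, Theorem 3 follows. $\blacksquare$
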